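\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Age}{\operatorname{Age}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ax}{\operatorname{ax}}
\newcommand{\atp}{\operatorname{atp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\loc}{\operatorname{loc}}
\newcommand{\el}{\operatorname{el}}
\newcommand{\AW}{\mathrm{AW}[*]}

\title{Hardness of First-Order Model Checking on\\ Hereditary Classes of Relational Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
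\maketitle

\begin{abstract}
A class of relational structures is monadically dependent if first-order logic cannot encode all graphs in colorings of its members. This property is conjectured to be the exact limit of tractable first-order model checking on hereditary classes of structures. For graphs, the conjecture was recently confirmed.

We prove the hardness direction for every finite relational signature: first-order model checking is $\AW$-hard on every hereditary class that is not monadically dependent. In fact, every such class efficiently interprets all graphs, without colors and without parameters. Together with the recent algorithm for graphs, this classifies all hereditary classes of binary structures.

The proof needs no list of unavoidable substructures. We find a highly symmetric infinite structure whose finite substructures lie in the class, and choose it to be minimal. Minimality yields finite configurations that no embedding can take apart, and these configurations do the work of the missing colors.
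\end{abstract}

\tableofcontents

\section{Introduction}

The first-order model checking problem asks whether a given sentence $\varphi$ holds in a given finite relational structure. It captures problems such as $k$-clique and $k$-dominating set, as well as the evaluation of relational calculus queries in databases. The problem is \emph{fixed-parameter tractable} on a class $\CC$ if it can be solved on $n$-element members of $\CC$ in time $f(|\varphi|)\cdot n^{c}$, for some function $f$ and constant $c$. On the class of all graphs it is complete for the parameterized class $\AW$~\cite{FG06}, and is therefore believed to be intractable. One would like to know exactly which restrictions on the input make it tractable.

For graphs, this question has been studied for thirty years. Tractability was shown for classes of bounded degree~\cite{See96}, for nowhere dense classes~\cite{GKS17}, and for classes of bounded twin-width given with a decomposition~\cite{BKTW22}. Dreier, M\"ahlmann and Siebertz~\cite{DMS23} proved it for structurally nowhere dense classes, and their approach was extended to all monadically stable classes~\cite{DEMMPT24}. Very recently, Dreier, M\"ahlmann and Toru\'nczyk~\cite{DMT26} reached all \emph{monadically dependent} (or \emph{monadically NIP}) graph classes. They had shown earlier that the problem is $\AW$-hard on every other graph class that is \emph{hereditary}, that is, closed under induced subgraphs~\cite{DMT24}. Hereditary graph classes are thus completely classified.

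The conjecture behind this work is not limited to graphs.

\begin{conjecture}[see \cite{BGOSTT24,BDEP23}]\label{conj}
First-order model checking is fixed-parameter tractable on a hereditary class of relational structures if and only if the class is monadically dependent.
\end{conjecture}

The usual translations of structures into graphs do not preserve this dividing line. Complete ternary relations are trivial, but their incidence graphs are not monadically dependent. Conversely, a complicated ternary relation may have a clique as its Gaifman graph. Apart from graphs, the hardness direction was known for ordered binary structures~\cite{BGOSTT24}, tournaments~\cite{GT23}, and tree-ordered weakly sparse graphs~\cite{BLNOS26}. For arbitrary signatures, Braunfeld, Dawar, Eleftheriadis and Papadopoulos~\cite{BDEP23} proved it for monotone classes, in which one may also delete tuples from relations. We prove it in general.

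\begin{theorem}\label{thm:hard}
Let $\CC$ be a hereditary class of finite structures over a finite relational signature. If $\CC$ is not monadically dependent, then first-order model checking is $\AW$-hard on $\CC$. Moreover, unless the exponential time hypothesis fails, it cannot be solved on $\CC$ in time $f(|\varphi|)\cdot n^{o(q)}$ for any computable $f$, where $q$ is the quantifier rank of $\varphi$.
\end{theorem}

By definition, such a class encodes all graphs. However, the encoding uses colors that are not part of the input, and the encoding structures may be huge or hard to find. Theorem~\ref{thm:hard} follows from a result that removes both obstacles.

\begin{theorem}\label{thm:interpret}
Let $\CC$ be a hereditary class of finite structures over a finite relational signature that is not monadically dependent. There are a first-order interpretation $\mathsf I$, using neither colors nor parameters, and a polynomial-time algorithm that, given a graph $G$, outputs a structure $A_G\in\CC$ with $O(|V(G)|+|E(G)|)$ elements such that $\mathsf I(A_G)\cong G$.
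\end{theorem}

We do not address the algorithmic direction of Conjecture~\ref{conj} for arity three and higher. For arity two it follows from~\cite{DMT26}. We therefore obtain a full classification that covers, for example, directed graphs, posets, and edge-colored graphs.

\begin{corollary}\label{cor:binary}
Assume that first-order model checking is not fixed-parameter tractable on the class of all graphs. Then Conjecture~\ref{conj} holds for every finite signature of arity at most two.
\end{corollary}

A second consequence holds for all arities and needs no complexity assumption.

\begin{corollary}\label{cor:theory}
Every hereditary class of finite structures over a finite relational signature that has a decidable first-order theory is monadically dependent.
\end{corollary}

The hardness proof for graphs~\cite{DMT24} first determines the induced subgraphs that are unavoidable in classes that are not monadically dependent, and then treats them family by family. We do not attempt such a list in higher arity. Our starting point is a theorem of Braunfeld and Laskowski~\cite{BL22}: in a hereditary class, a failure of monadic dependence is witnessed by a grid-like configuration defined by an existential formula. From it we extract an infinite symmetric structure, which we call a \emph{template}. Inside a template we study \emph{cohesive} sets, whose elements stay close together under every embedding of a suitable finite context. The following theorem replaces the list of unavoidable substructures. Its terms are explained in the next section.

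\begin{theorem}\label{thm:structure}
Let $\CC$ be a hereditary class that is not monadically dependent. Then there is a template whose finite substructures belong to $\CC$ and which contains a cohesive set that is wide or has two sensitive indices.
\end{theorem}

\section{Technical Overview}

An element of a template has one of finitely many \emph{sorts}, at most one row index, and at most one column index. Indices are rational numbers. Whether a tuple is in a relation depends only on the sorts of its entries and the relative order of their indices. It helps to keep two examples in mind.
\begin{itemize}
\item There are elements $a_i$, $b_j$, $c_{ij}$ for $i,j\in\Q$, and one ternary relation consisting of the triples $(a_i,b_j,c_{ij})$.
\item There are elements $c_{ij}$ for $i,j\in\Q$, and $c_{ij}$ is adjacent to $c_{i'j'}$ if $(i-i')(j-j')<0$.
\end{itemize}
A natural way to encode a graph is to keep one cell $(i,j)$ for each edge. But a formula has no access to sorts or indices. A formula meant to find the elements of a cell may also be satisfied by unrelated elements from all over the structure. The main difficulty is to control these unintended solutions.

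\paragraph{Cohesive sets.}
A set of elements is \emph{connected} if it is held together by shared indices. It is \emph{cohesive} if, for some finite context, every embedding of the set and its context into the template maps the set to a connected set. A formula that describes a cohesive set together with its context may still have unintended solutions, but all of them are connected.

We show that in a minimal template, every finite substructure can be redrawn as a union of cohesive sets that share no indices. If a connected component is not cohesive, Ramsey's theorem gives a regular embedding that breaks it up. Minimality ensures that this embedding does not glue other components together. The regular embeddings are the \emph{canonical functions} of Bodirsky, Pinsker and Tsankov~\cite{BPT13}, and passing to a minimal template is similar in spirit to passing to a core~\cite{Bod07}.

\paragraph{Two sources of hardness.}
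A cohesive set is \emph{wide} if two of its elements share no index. The set $\{a_i,b_j,c_{ij}\}$ in the first example is wide. An index is \emph{sensitive} if moving it past an index of another cohesive set can change the structure. Both indices of $\{c_{ij}\}$ in the second example are sensitive. If no cohesive set is wide or has two sensitive indices, then the cohesive sets can be lined up one after another. All finite substructures are then definable in colored linear orders, and so form a monadically dependent class. This proves Theorem~\ref{thm:structure}.

\paragraph{The interpretations.}
Copies of a wide cohesive set can be glued along the edges of any bipartite graph. The resulting structure determines distances in that graph up to a constant factor, which is enough to decode a long subdivision. A cohesive set with two sensitive indices behaves like a point in the plane, and we use its copies to draw an adjacency matrix. Here we mark the role of a copy by repeating it a prescribed number of times, much as twins serve as markers in the graph case~\cite{DMT24}.

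\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$. Graphs are finite, simple and non-empty.

\subsection{Structures and Logic}

We fix a finite relational signature $\Sigma$ with symbols of positive arity. Substructures are always induced, and $M[X]$ is the substructure of $M$ on $X$. An \emph{embedding} is an isomorphism onto a substructure. A class of finite structures is \emph{hereditary} if it is closed under isomorphism and substructures. The \emph{age} of a possibly infinite structure $M$, written $\Age(M)$, is the hereditary class of all finite structures that embed into $M$.

The \emph{atomic type} $\atp(\bar a)$ of a tuple is the set of atomic formulas, including equalities, that it satisfies. In the atomic type $\atp(\bar a/S)$ \emph{over} a set $S$, the formulas may use parameters from $S$.

\paragraph{Interpretations.}
An \emph{interpretation} $\mathsf I$ consists of first-order $\Sigma$-formulas $\delta(x)$, $\varepsilon(x,y)$ and $\eta(x,y)$. It is \emph{defined} on a structure $A$ if $\delta$ defines a non-empty set, $\varepsilon$ defines an equivalence relation on this set, and $\eta$ induces a well-defined, symmetric and irreflexive relation on the equivalence classes. In this case $\mathsf I(A)$ is the resulting graph on the classes.

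For a sentence $\psi$ about graphs, we obtain $\psi^{\mathsf I}$ by relativizing quantifiers to $\delta$ and replacing equality and adjacency by $\varepsilon$ and $\eta$. Whenever $\mathsf I$ is defined on $A$, we have $A\models\psi^{\mathsf I}$ if and only if $\mathsf I(A)\models\psi$. The quantifier rank grows by at most an additive constant.

\subsection{Monadic Dependence}

A \emph{coloring} of a structure is an expansion by unary predicates. A class $\CC$ is \emph{monadically independent} if there is a formula $\varphi(x,y)$ that defines, up to isomorphism, every graph on some subset of some coloring of a member of $\CC$. Otherwise $\CC$ is \emph{monadically dependent}. This agrees with the model-theoretic notion of monadic NIP~\cite{BS85,BL22}.

We use two standard facts, see~\cite{Pil25}. First, the class of finite linear orders is monadically dependent. Second, monadic dependence is preserved by \emph{transductions}, that is, by taking a fixed number of copies of each element, coloring, and defining a new structure with fixed first-order formulas.

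\begin{theorem}[Braunfeld and Laskowski \cite{BL21,BL22}]\label{thm:BL}
A hereditary class $\CC$ is monadically independent if and only if there is an existential formula $\varphi(\bar x,\bar y,z)$ with the following property. For every $n$, some $A\in\CC$ contains tuples $\bar a_i$, $\bar b_j$ and elements $c_{ij}$, for $i,j\in[n]$, such that for all $i,j$,
\begin{equation}\label{eq:precoding}
\begin{aligned}
A&\models\varphi(\bar a_i,\bar b_j,c_{ij}),\\
A&\not\models\varphi(\bar a_{i'},\bar b_j,c_{ij})&&\text{for all } i'<i,\\
A&\not\models\varphi(\bar a_i,\bar b_{j'},c_{ij})&&\text{for all } j'>j.
\end{aligned}
\end{equation}
\end{theorem}

Braunfeld and Laskowski call this a \emph{pre-coding configuration}. They state it in a model of the universal theory of $\CC$, with a single infinite sequence $(\bar d_i)$ and elements $c_{ij}$ for $i<j$. The finite and infinite forms are equivalent by compactness and by restricting to the named elements and the witnesses of $\varphi$. Parameters can be appended to the tuples. One sequence gives two by cutting it in half, and two give one by setting $\bar d_i=\bar a_i\bar b_i$.

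\subsection{Ramsey's Theorem}

Fix $d$ linear orders. An \emph{$m$-box} is a choice of an $m$-element subset from each of them. Sub-boxes are defined by coordinatewise inclusion.

\begin{lemma}\label{lem:ramsey}
Let $\Lambda_1,\Lambda_2,\dots$ be finite sets. For every $n$, let $\chi_n$ assign a label from $\Lambda_m$ to each $m$-box in $d$ copies of $[n]$, for all $m\le n$. Then there are labels $\pi_1,\pi_2,\dots$ such that for every $m$, there are an $n$ and an $m$-box all of whose $m'$-sub-boxes have $\chi_n$-label $\pi_{m'}$, for all $m'\le m$.
\end{lemma}

\begin{proof}
Fix $m$. Applying the product Ramsey theorem~\cite{GRS90} once for each $m'\le m$ shows that some sequence $(\pi_1,\dots,\pi_m)$ has the required property. These sequences are closed under prefixes, so K\"onig's lemma gives an infinite one.
\end{proof}

\section{Templates}

\subsection{Definition and Existence}

\begin{definition}
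Fix finitely many disjoint copies of $(\Q,<)$, called \emph{axes}. Each axis is either a \emph{row axis} or a \emph{column axis}, and its points are called \emph{indices}. Fix also finitely many \emph{sorts}. Each sort $s$ has a set $\ax(s)$ of axes, containing at most one row axis and at most one column axis.

An \emph{element} is a pair $(s,S)$, where $s$ is a sort and $S$ consists of one index from each axis in $\ax(s)$. We call $S$ its \emph{support}. A \emph{shift} is a permutation of the indices that maps each axis increasingly onto itself. Shifts act on elements through their supports. A \emph{template} is a $\Sigma$-structure on the set of all elements on which every shift is an automorphism.
\end{definition}

Elements with empty support are called \emph{constants}. There are finitely many of them. For a set $X$ of elements, $\supp(X)$ is the union of their supports.

Let $F$ be a finite set of indices. The \emph{pattern of a tuple over $F$} records the sorts of its entries and how their indices compare, on each axis, with one another and with $F$. For $F=\emptyset$ we simply speak of the \emph{pattern}. Two tuples have the same pattern over $F$ if and only if a shift fixing $F$ pointwise maps one to the other. In particular, the pattern of a tuple determines its atomic type. There are finitely many patterns of each length, so a template is described by a finite table.

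\begin{lemma}\label{lem:exists}
For every hereditary, monadically independent class $\CC$ there is a template $M$ such that $\Age(M)$ is contained in $\CC$ and is monadically independent.
\end{lemma}

\begin{proof}
Take the formula $\varphi$ and the structures $A_n\in\CC$ from Theorem~\ref{thm:BL}. In $A_n$, let $\bar t_{ij}$ list $\bar a_i$, $\bar b_j$, $c_{ij}$, and witnesses for the existential quantifiers of $\varphi(\bar a_i,\bar b_j,c_{ij})$. Label each box $(I,J)$ by the atomic type of the array $(\bar t_{ij})_{i\in I,j\in J}$, and let $\pi_1,\pi_2,\dots$ be given by Lemma~\ref{lem:ramsey}.

These atomic types are compatible with taking sub-boxes. They therefore define a structure $M$, covered by tuples $\bar t_{ij}$ for $i,j\in\Q$, in which the array of every $m$-box has type $\pi_m$. Every such array also occurs as the array of a box in some $A_n$. Hence $\Age(M)\subseteq\CC$.

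The conditions~\eqref{eq:precoding} hold in $M$. The first is witnessed inside $\bar t_{ij}$. A violation of one of the others would be witnessed inside a box, and hence in some $A_n$. Since $\varphi$ is existential, the conditions also hold in the substructure on any box. By Theorem~\ref{thm:BL}, $\Age(M)$ is monadically independent.

It remains to present $M$ as a template with one row axis and one column axis. By construction, shifts act on $M$ by automorphisms. Let $t^p_{ij}$ be the $p$th entry of $\bar t_{ij}$, and let $\ax(p)$ be the set of axes on which the function $t^p$ depends.

Suppose $t^p_{ij}=t^q_{i'j'}$ with $i\neq i'$. A shift that moves $i$ and fixes $i',j,j'$ shows that $t^p_{ij}=t^p_{i''j}$ for some $i''\ne i$. By shift invariance, $t^p$ does not depend on the row axis at all. The same holds for $t^q$, and the same argument applies to columns. Thus $t^p_{ij}=t^q_{i'j'}$ implies that $(i,j)$ and $(i',j')$ agree on $\ax(p)\cup\ax(q)$. Then $t^p_{ij}=t^q_{ij}$, and $t^p=t^q$ by shift invariance.

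So each $t^p$ is injective as a function of the axes in $\ax(p)$, and distinct functions $t^p$ have disjoint images. We take these functions as the sorts.
\end{proof}

\subsection{Canonical Embeddings}

For a finite set $X$ of elements of a template $M$, let $M_X$ be the substructure consisting of $X$ and all elements whose support is disjoint from $\supp(X)$. An embedding $e\colon M_X\to M$ is \emph{canonical} if tuples with the same pattern over $\supp(X)$ are mapped to tuples with the same pattern. Note that $M_\emptyset=M$.

The next lemma is an instance of the canonization argument of~\cite{BPT13}. We include a proof for completeness.

\begin{lemma}\label{lem:canonical}
Let $\bar x$ enumerate a finite subset $X$ of a template $M$, and let $\Pi$ be a set of patterns. Suppose that every finite substructure of $M_X$ containing $X$ has an embedding into $M$ that maps $\bar x$ to a tuple with pattern in $\Pi$. Then $M_X$ has a canonical embedding into $M$ with this property.
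\end{lemma}

\begin{proof}
Removing $\supp(X)$ cuts the axes into finitely many open intervals, and we consider boxes in these intervals. The \emph{tuple of a box} lists $\bar x$ and then all elements supported in the box. We use a fixed listing rule, so that the tuples of all $m$-boxes have the same pattern over $\supp(X)$.

For each $n$, choose an $n$-box and an embedding $f_n$ of its tuple as in the assumption. Label each sub-box by the pattern of the $f_n$-image of its tuple. Let $\pi_1,\pi_2,\dots$ be given by Lemma~\ref{lem:ramsey}.

We want $e$ to map the tuple of every $m$-box to a tuple with pattern $\pi_m$. These requirements are compatible with taking sub-boxes, and any finitely many elements of $M_X$ occur in a common box. They thus prescribe a sort for each $e(u)$. For each axis, they also prescribe a total preorder on those $u$ for which $e(u)$ has an index on this axis. Every countable total preorder can be realized in $\Q$, so such a map $e$ exists.

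On the tuple of each box, $e$ produces the same pattern as some $f_n$ does on the tuple of a box of the same size. Hence $e$ is an embedding and the pattern of $e(\bar x)$ is in $\Pi$. Finally, two tuples with the same pattern over $\supp(X)$ occur at the same positions in the tuples of two boxes of equal size. Their images therefore have the same pattern.
\end{proof}

\subsection{Minimal Templates}

The \emph{weight} of a template is $\sum_s(1+|\ax(s)|)$, where $s$ ranges over its sorts. A template is \emph{minimal} if no template with the same age has smaller weight. The template in Lemma~\ref{lem:exists} can be chosen minimal.

\begin{lemma}\label{lem:stuck}
Let $M$ be a minimal template, let $e\colon M\to M$ be a canonical embedding, and let $s$ be a sort. Then no index belongs to the support of $e(u)$ for all elements $u$ of sort $s$.
\end{lemma}

\begin{proof}
Every substructure of $M$ containing $e(M)$ has the same age as $M$. Since $e$ is canonical, it induces a map from sorts to sorts. This map is surjective, as otherwise we could delete a sort and decrease the weight. Hence it is a bijection.

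Suppose that an index $\alpha$, on an axis $a$, belongs to the support of $e(u)$ for all $u$ of sort $s$. Fix such a $u$. Let $v,v'$ be elements of the same sort whose images have an index on $a$, and take a shift $g$ with $g(v)=v'$. The pairs $(u,v)$ and $(g(u),v')$ have the same pattern, and hence so do their images. Both $e(u)$ and $e(g(u))$ have the index $\alpha$. It follows that the indices of $e(v)$ and $e(v')$ on $a$ compare with $\alpha$ in the same way.

As $e$ is bijective on sorts, every sort $t$ with $a\in\ax(t)$ is of one of three types. The elements of $e(M)$ of sort $t$ have their index on $a$ all below $\alpha$, all equal to $\alpha$, or all above $\alpha$. Let $M'$ be obtained from $M$ by restricting each such sort accordingly. Then $e(M)\subseteq M'$.

We view $M'$ as a template by replacing $a$ with the two axes $(-\infty,\alpha)$ and $(\alpha,\infty)$. They are row axes if $a$ was a row axis, and column axes otherwise. The sorts whose index equals $\alpha$ lose the axis $a$. Shifts of the new axes extend to shifts of $M$ that fix $\alpha$, so they are automorphisms of $M'$. At least one sort has lost an axis, which contradicts minimality.
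\end{proof}

The next lemma is all that we need from minimality.

\begin{lemma}\label{lem:noglue}
Let $M$ be a minimal template, let $X$ be a finite subset, and let $e\colon M_X\to M$ be a canonical embedding.
\begin{enumerate}
\item The map $e$ sends constants to constants and non-constants to non-constants.
\item If $u\in M_X\setminus X$ and $v\in M_X$ have disjoint supports, then so do $e(u)$ and $e(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose on each axis a non-empty open interval disjoint from $\supp(X)$. The elements supported in these intervals form a copy of $M$, and the restriction of $e$ to this copy is canonical. So Lemma~\ref{lem:stuck} applies to every such copy.

A constant is the only element of its sort and lies in every copy. By Lemma~\ref{lem:stuck}, its image has no index. As $e$ is injective, it permutes the finitely many constants. This proves the first item.

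For the second item, choose the intervals so that they contain $\supp(u)$ and also avoid $\supp(v)$. For every $u'$ in this copy that has the sort of $u$, the pairs $(u,v)$ and $(u',v)$ have the same pattern over $\supp(X)$. An index shared by $e(u)$ and $e(v)$ would therefore belong to $e(u')$ for all such $u'$. This contradicts Lemma~\ref{lem:stuck}.
\end{proof}

\section{Cohesive Sets}

\subsection{Decomposing into Cohesive Sets}

A finite set of elements is \emph{connected} if it is non-empty, contains no constants, and cannot be partitioned into two non-empty sets with disjoint supports. The non-constant elements of any finite set split uniquely into connected \emph{components} with pairwise disjoint supports. Whether the entries of a tuple form a connected set depends only on its pattern.

\begin{definition}
A finite subset $X$ of a template $M$ is \emph{cohesive} if there is a finite set $K$ with $\supp(K)\cap\supp(X)=\emptyset$ such that every embedding of $M[X\cup K]$ into $M$ maps $X$ to a connected set. We call $K$ a \emph{context} for $X$.
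\end{definition}

Cohesive sets are connected, as the inclusion map is an embedding. If $K$ is a context for $X$ and $g$ is a shift, then $g(K)$ is a context for $g(X)$.

\begin{lemma}\label{lem:decompose}
Let $M$ be a minimal template. Every structure in $\Age(M)$ is isomorphic to a substructure of $M$ all of whose components are cohesive.
\end{lemma}

\begin{proof}
Among all copies of the structure in $M$, choose a copy $A$ with the maximum number of components. Suppose that a component $X$ of $A$ is not cohesive. Then every finite substructure of $M_X$ containing $X$ has an embedding into $M$ under which the image of $X$ is not connected. By Lemma~\ref{lem:canonical}, there is a canonical embedding $e\colon M_X\to M$ such that $e(X)$ is not connected.

Since $X$ is a component, we have $A\subseteq M_X$. By Lemma~\ref{lem:noglue}, the images of the components of $A$ contain no constants and have pairwise disjoint supports. The set $e(X)$ has at least two components. Thus $e(A)$ has more components than $A$, a contradiction.
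\end{proof}

\subsection{Wide Sets and Sensitive Indices}

\begin{definition}\label{def:sensitive}
Let $X$ be a cohesive set. We call $X$ \emph{wide} if it contains two elements with disjoint supports.

An index $\alpha\in\supp(X)$ is \emph{sensitive} for $X$ if there are a cohesive set $Y$, an index $\gamma\in\supp(Y)$, and a finite set $Z$ such that
\begin{itemize}
\item $X$, $Y$ and $Z$ have pairwise disjoint supports,
\item $\alpha$ and $\gamma$ lie on the same axis, with no index of $X\cup Y\cup Z$ strictly between them, and
\item the map on $M[X\cup Y\cup Z]$ that exchanges $\alpha$ and $\gamma$ in all supports is not an embedding.
\end{itemize}
\end{definition}

In this situation $\gamma$ is also sensitive for $Y$. Both notions are invariant under shifts.

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
By Lemma~\ref{lem:exists}, there is a minimal template $M$ whose age is contained in $\CC$ and is monadically independent. Suppose that no cohesive set is wide and that each has at most one sensitive index. We show that $\Age(M)$ is a transduction of finite linear orders, which is a contradiction.

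By Lemma~\ref{lem:decompose}, it suffices to consider a finite substructure $A$ of $M$ with cohesive components $X_1,\dots,X_m$. Each component has at most one sensitive index. We can therefore number the components so that, on every axis, the sensitive indices appear in the order of their components.

\paragraph{Sorting the indices.}
Suppose that $\alpha<\gamma$ are consecutive indices of $A$ on some axis, with $\alpha\in\supp(X_i)$, $\gamma\in\supp(X_j)$ and $i>j$. By the choice of the numbering, they are not both sensitive. Hence exchanging them maps $A$ to an isomorphic substructure, since otherwise $Z=A\setminus(X_i\cup X_j)$ would witness that both are sensitive.

The exchange replaces each component by a shifted copy, so it preserves cohesion and sensitivity. It does not change the relative order of any two sensitive indices, and it decreases the number of pairs of indices that are out of order. After finitely many exchanges we may thus assume that, on every axis, the indices of $X_i$ precede those of $X_j$ whenever $i<j$.

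\paragraph{Encoding by a word.}
Since $X_i$ is not wide, the supports of its elements pairwise intersect. Each of them is a single index, or consists of a row index and a column index. Pairwise intersecting edges of a bipartite graph have a common endpoint, so all these supports contain a common index $\kappa_i$. An element of $X_i$ has at most one further index, which we call its \emph{second index}. Second indices do not lie on the axis of $\kappa_i$.

Order the elements of $A$ by listing the constants and then $X_1,\dots,X_m$. Within $X_i$, first list the elements without a second index. Then list the others axis by axis, by increasing second index. Color each element by its sort. For an element of $X_i$, also record the axis of $\kappa_i$, whether it is the first element of $X_i$, and whether it is the first element with its second index.

Consider two elements that both have an index on an axis $a$. If they lie in different components, these indices compare as the elements do in the list. If both lie in $X_i$ and $\kappa_i$ is on $a$, the indices are equal. Otherwise both are second indices in the same component. The colors then tell whether they are equal, and if they are not, they compare as the elements do.

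All of this is expressible by fixed first-order formulas over the colored linear order. So the pattern of a tuple, and with it every relation of $A$, is definable by formulas that do not depend on $A$.
\end{proof}

\section{Interpreting All Graphs}

We say that a class \emph{efficiently interprets all graphs} if it satisfies the conclusion of Theorem~\ref{thm:interpret}. In this section we fix a template $M$ and show that $\Age(M)$ has this property in both outcomes of Theorem~\ref{thm:structure}.

We specify a finite substructure by its elements and the order of their indices on each axis. Its relations can then be computed in polynomial time from the finite table describing $M$.

\subsection{Displaced Copies and Blocks}

Given a finite set $S$ of indices, choose pairwise disjoint open intervals $W_\alpha\ni\alpha$ for $\alpha\in S$. We call them \emph{windows}. A \emph{displaced copy} of a set $X$ with $\supp(X)\subseteq S$ is obtained by replacing each index $\alpha$ of $X$ by some index in $W_\alpha$.

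Let $X$ be cohesive with a fixed context $K$, and let $A$ be a finite substructure of $M$. An \emph{$X$-block} of $A$ is a set of the form $f(X)$, where $f$ is an embedding of $M[X\cup K]$ into $A$.

\begin{observation}\label{obs:blocks}
The following hold.
\begin{enumerate}
\item A fixed existential formula without parameters says that a tuple enumerates an $X$-block.
\item Every $X$-block is connected.
\item If $\supp(X\cup K)\subseteq S$ and $K\subseteq A$, then every displaced copy of $X$ in $A$ is an $X$-block.
\end{enumerate}
\end{observation}

The first item holds because $M[X\cup K]$ is a fixed finite structure, and the second is the definition of a context. For the third, there is a shift that moves indices only inside the windows of $X$ and maps $X$ to the given copy. This shift fixes $K$.

\subsection{Case One: A Wide Set}

\begin{lemma}\label{lem:wide}
If $M$ has a wide cohesive set, then $\Age(M)$ efficiently interprets all graphs.
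\end{lemma}

\begin{proof}
Let $X$ be cohesive with context $K$, and let $x,y\in X$ have disjoint supports. Choose windows for $\supp(X\cup K)$. Set
\[
\lambda=2|X|,\qquad D=\lambda+2+|K|,\qquad R=\lambda(D+1),\qquad \rho=\lambda(R+1),
\]
and fix an even number $L>2\rho+\lambda(2\rho+2)$.

\paragraph{Construction.}
Given a graph $G$, replace every edge by a path of length $L$, and attach three pendant paths of length $L$ to every original vertex. Call the resulting graph $H$, and call the original vertices \emph{principal}. The graph $H$ is bipartite, say with sides $U$ and $V$, and has no isolated vertices.

For each $u\in U$, choose a fresh index in every window of $\supp(x)$. For each $v\in V$, do the same in the windows of $\supp(y)$. For each edge of $H$, do the same in the remaining windows of $\supp(X)$. The indices chosen for an edge $e$ and its two endpoints determine a displaced copy $X_e$ of $X$. Let $A_G$ be the substructure on $K\cup\bigcup_{e\in E(H)}X_e$.

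For $e=uv$, the copy of $x$ in $X_e$ depends only on $u$, and the copy of $y$ depends only on $v$. We denote them by $\el(u)$ and $\el(v)$. The map $\el$ is injective, since $x$ and $y$ are not constants. For each element $w\notin K$, let its \emph{location} $\loc(w)$ be an endpoint of some edge $e$ with $w\in X_e$. We choose locations so that $\loc(\el(v))=v$ for all $v\in V(H)$.

\paragraph{Approximating distances.}
Let $\Gamma$ be the graph on $A_G$ in which two distinct elements are adjacent if they lie in a common $X$-block. By Observation~\ref{obs:blocks}, $\Gamma$ is definable, every $X_e$ is a clique, and no edge leaves $K$. We claim that for all $w,w'\notin K$,
\begin{equation}\label{eq:qi}
\tfrac1\lambda\dist_H(\loc(w),\loc(w'))\ \le\ \dist_\Gamma(w,w')\ \le\ \dist_H(\loc(w),\loc(w'))+2 .
\end{equation}
If $X_e$ and $X_f$ share an index, then $e$ and $f$ share an endpoint. So two elements that share an index have locations at distance at most $2$. Blocks are connected and have size $|X|$, so neighbors in $\Gamma$ have locations at distance at most $\lambda$. This gives the first inequality. The second holds because $\el$ maps edges of $H$ to edges of $\Gamma$, and each $w$ is equal or adjacent to $\el(\loc(w))$.

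Given a walk in $\Gamma-K$, we can join the locations of consecutive elements by paths of length at most $\lambda$. We call the resulting walk in $H$ its \emph{trace}. By~\eqref{eq:qi}, an element located on the trace has $\Gamma$-distance at most $\lambda+2$ from some element of the walk.

\paragraph{Finding the principal vertices.}
Call an element $w$ \emph{central} if there are three walks in $\Gamma$ of length at most $R$, starting at $w$, such that the last element of each has distance greater than $D$ from all elements of the other two. This is a first-order property.

\begin{claim}
For every principal vertex $b$, the element $\el(b)$ is central. Conversely, every central element lies outside $K$ and is located within distance $\rho$ of a principal vertex.
\end{claim}

\begin{proof}
Starting from $\el(b)$, follow the images of the three pendant paths for $R$ steps. By~\eqref{eq:qi}, each last element has distance at least $R/\lambda>D$ from the other two walks.

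A connected component of $\Gamma$ inside $K$ has diameter less than $D$, so it contains no central element. Now let $w\notin K$ be located at distance greater than $\rho$ from all principal vertices. Then the ball of radius $\rho$ around $\loc(w)$ induces a path $P$ in $H$. Consider any three walks of length at most $R$ starting at $w$. Their traces lie in $P$. One of the three last elements is located on $P$ weakly between the other two, and hence on the trace of one of the other two walks. Its distance from that walk is at most $\lambda+2\le D$. So $w$ is not central.
\end{proof}

Since $L>2\rho$, each central element $w$ is located within distance $\rho$ of a unique principal vertex $b(w)$. By~\eqref{eq:qi} and the choice of $L$, two central elements satisfy $b(w)=b(w')$ if and only if $\dist_\Gamma(w,w')\le 2\rho+2$. We let $\delta$ define the central elements and let $\varepsilon$ express this distance bound. The equivalence classes then correspond to the vertices of $G$.

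\paragraph{Finding the edges.}
Let $\eta(w,w')$ say that $w$ and $w'$ are inequivalent central elements, joined by a walk in $\Gamma$ of length at most $L+2\rho+2$ that keeps distance greater than $\lambda+2$ from every central element equivalent to neither of them.

Suppose $b(w)b(w')$ is an edge of $G$. Walk in $H$ from $\loc(w)$ to $b(w)$ by a shortest path, then along the subdivided edge, and then by a shortest path to $\loc(w')$. Applying $\el$ and adding $w$ and $w'$ gives a walk in $\Gamma$ of the required length. Its locations have distance at least $L-2\rho$ from the location of any central element in a third class. As $(L-2\rho)/\lambda>\lambda+2$, the formula $\eta(w,w')$ holds.

Suppose instead that $b(w)$ and $b(w')$ are distinct and non-adjacent in $G$. Then the trace of every walk from $w$ to $w'$ contains a third principal vertex $b$. The walk thus comes within distance $\lambda+2$ of the central element $\el(b)$, and $\eta(w,w')$ fails. Hence $(\delta,\varepsilon,\eta)$ interprets $G$ in $A_G$.
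\end{proof}

\subsection{Case Two: Two Sensitive Indices}

\begin{lemma}\label{lem:sensitive}
If $M$ has a cohesive set with two sensitive indices, then $\Age(M)$ efficiently interprets all graphs.
\end{lemma}

\begin{proof}
Let $X$ be cohesive with distinct sensitive indices $\alpha_1$ and $\alpha_2$, which may lie on the same axis. Throughout the proof, $h$ ranges over $\{1,2\}$.

\paragraph{Setup.}
Take witnesses $Y_h,\gamma_h,Z_h$ for $\alpha_h$ as in Definition~\ref{def:sensitive}. Replace $\gamma_h$ by $\alpha_h$ in $Y_h$. The result is a shifted copy of $Y_h$, hence cohesive, and we call it $Y_h$ from now on.

Apply to $Y_2\cup Z_2$ a shift that fixes $\supp(X)$ and moves its other indices off those of $Y_1\cup Z_1$. Then choose contexts $K_0,K_1,K_2$ for $X,Y_1,Y_2$. Using a shift that fixes its cohesive set, we move each context off all indices used so far. Now $\alpha_h$ belongs exactly to $X$ and $Y_h$, and no index other than $\alpha_1,\alpha_2$ belongs to two of the sets
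\[
X,\ Y_1,\ Y_2,\ Z_1,\ Z_2,\ K_0,\ K_1,\ K_2 .
\]
Choose windows for all their indices, and write $W_h$ for $W_{\alpha_h}$. Let $K$ be the union of $K_0,K_1,K_2$ and, for each $h$, two displaced copies of $Z_h$ with disjoint supports.

Our structure will consist of $K$ and displaced copies of $X$, $Y_1$ and $Y_2$ with pairwise disjoint supports. We call these copies \emph{pieces} of \emph{kind} $X$, $Y_1$ or $Y_2$. We fix enumerations of $X$, $Y_h$ and $Z_h$, so that each displaced copy $p$ inherits an enumeration $\bar p$. The only windows used by two different kinds are $W_1$ and $W_2$.

Say that a set $p$ \emph{separates} two pieces $q,q'$ of the same kind \emph{over} $Z\subseteq K$ if
\[
\atp(\bar q/p\cup Z)\ne\atp(\bar q'/p\cup Z).
\]
We use three properties of this notion.
\begin{itemize}
\item[(S1)] Let $p$ have kind $X$ and $q,q'$ kind $Y_h$, or vice versa. If $p$ lies between $q$ and $q'$ in $W_h$, then $p$ separates them over either copy of $Z_h$.
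\item[(S2)] Let $p$ be a subset of $K$, or a piece whose kind differs from that of $q,q'$. If $p$ lies between $q$ and $q'$ neither in $W_1$ nor in $W_2$, then it does not separate them over any $Z\subseteq K$.
\item[(S3)] If $p$ and $p'$ have some enumerations with the same atomic type over $q\cup q'\cup Z$, then both or neither of them separate $q,q'$ over $Z$.
\end{itemize}
In (S1), the two configurations have exactly the patterns before and after the exchange in Definition~\ref{def:sensitive}, so their atomic types differ. In (S2), a shift maps $\bar q$ to $\bar q'$ and fixes $p\cup Z$. Property (S3) is immediate from the definition.

\paragraph{Construction.}
A \emph{run} is a sequence of pieces of one kind whose indices are consecutive, and in the same order, in every window they use. Set $N=2^{|K|+2|Y_1|+2|Y_2|}$.

Let $G$ be a graph with vertex set $[n]$. We create runs of kind $X$ for the following \emph{cells}:
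\begin{itemize}
\item a run of length $N+3$ for each cell $(i,i)$ with $i\in[n]$,
\item a run of length $N+4$ for each cell $(i,j)$ with $i<j$ and $ij\in E(G)$, and
\item a run of length $N+5$ for the auxiliary cell $(n,1)$, if $n\geq 2$.
\end{itemize}
For each $h$ we also create runs $R^h_0,\dots,R^h_n$ of kind $Y_h$, called \emph{rulers}. The \emph{outer} rulers $R^h_0$ and $R^h_n$ have length $1$, and the other rulers have length $N+h$.

In $W_h$, the rulers appear in the order $R^h_0,\dots,R^h_n$. The runs of the cells with $h$th coordinate $i$ appear between $R^h_{i-1}$ and $R^h_i$, in any order. In all other windows the runs are ordered arbitrarily. Let $A_G$ be the substructure on $K$ and all pieces.

We call the runs of length greater than $N$ \emph{long}. Let $T$ be the set of elements outside the long runs. It consists of $K$ and the four outer rulers, so $N=2^{|T|}$.

\paragraph{Finding the runs.}
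By a \emph{block} we now mean an $X$-block, $Y_1$-block or $Y_2$-block of $A_G$. By Observation~\ref{obs:blocks}, every piece is a block, and every block is connected and thus lies in a single piece or in $K$. Hence the inclusion-maximal blocks are the pieces and some subsets of $K$. A connected set contains no constants, so every block is disjoint from at least one of the two copies of $Z_h$.

Call two disjoint maximal blocks $p,p'$ \emph{twins} if they have enumerations with the same atomic type over $A_G\setminus(p\cup p')$. The \emph{twin graph} has the maximal blocks as vertices and the pairs of twins as edges.

\begin{claim}\label{claim:runs}
Every long run is a connected component of the twin graph. All other components have at most $N$ vertices.
\end{claim}

\begin{proof}
Consecutive pieces of a run are twins, since a shift maps one to the other and fixes the rest of $A_G$.

Let $p$ be a piece in a long run, and let $p'$ be a maximal block outside this run. To show that they are not twins, we find two pieces $q,q'$, different from $p$ and $p'$, such that (S1) applies to $p$ and (S2) applies to $p'$. Property (S3), used with a copy of the relevant $Z_h$ that is disjoint from $p'$, then finishes the argument.

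Suppose first that $p$ has kind $X$.
\begin{itemize}
\item If $p'$ is not a piece of kind $X$, choose $h$ such that $p'$ is not a piece of kind $Y_h$. Let $q,q'$ be the two outer rulers of kind $Y_h$. Then $p$ lies between them, while $p'$ has no index in $W_h$.
\item If $p'$ has kind $X$, then the cells of $p$ and $p'$ differ in some coordinate $h$. Let $i$ be the $h$th coordinate of the cell of $p$. Take $q$ from $R^h_{i-1}$ and $q'$ from $R^h_i$.
\end{itemize}
Suppose now that $p$ belongs to a ruler $R^h_i$ with $0<i<n$. In particular, $n\geq2$.
\begin{itemize}
\item If $p'$ has kind $X$, then it lies in a long run, and we are done by symmetry.
\item If $p'$ belongs to another ruler of kind $Y_h$, take $q$ and $q'$ from the cells $(i,i)$ and $(i+1,i+1)$. The only ruler between them in $W_h$ is $R^h_i$.
\item Otherwise, $p'$ is a subset of $K$ or has kind $Y_{3-h}$. Take $q,q'$ from the cells $(1,1)$ and $(n,1)$ if $h=1$, and from $(n,1)$ and $(n,n)$ if $h=2$. Then $p$ lies between them in $W_h$, and no ruler lies between them in $W_{3-h}$.
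\end{itemize}
So every long run is a component. The remaining maximal blocks are subsets of $T$, and there are at most $2^{|T|}=N$ of them.
\end{proof}

Blocks have bounded size, so being a maximal block and being twins are first-order properties of tuples. For fixed $k$, it is also first-order expressible that a maximal block lies in a component of the twin graph with exactly $k$ vertices. By Claim~\ref{claim:runs}, fixed formulas therefore define the pieces in long runs, the lengths of their runs, and membership in the same long run. Consequently, $T$ is definable. So is the union $T_h$ of $T$ and all pieces of kind $Y_h$.

\paragraph{Finding the coordinates.}
It remains to recognize when two cells lie in the same row or column of the adjacency matrix.

\begin{claim}\label{claim:coordinates}
Let $p,p'$ be pieces of kind $X$. Their cells have the same $h$th coordinate if and only if $p$ and $p'$ have enumerations with the same atomic type over $T_h$.
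\end{claim}

\begin{proof}
Suppose the $h$th coordinates agree. Then no index of $T_h$ lies between $p$ and $p'$ in $W_h$. The only indices of $T_h$ in $W_{3-h}$ are those of the two outer rulers, and $T_h$ has no index in any other window of $X$. Hence a shift maps $\bar p$ to $\bar p'$ and fixes $T_h$.

Suppose the $h$th coordinates differ, and let $i$ be that of $p$. Take $q$ from $R^h_{i-1}$ and $q'$ from $R^h_i$. By (S1) and (S2), $p$ separates $q,q'$ over a copy of $Z_h$, and $p'$ does not. This copy and the pieces $q,q'$ lie in $T_h$, so (S3) applies.
\end{proof}

Let $\delta$ define the elements in runs of length $N+3$, and let $\varepsilon$ say that two elements lie in the same run. The classes correspond to the cells $(i,i)$, and thus to the vertices of $G$. Let $\eta(u,v)$ say that some piece in a run of length $N+4$ shares its first coordinate with the piece of $u$ and its second coordinate with the piece of $v$, or that the same holds with $u$ and $v$ exchanged. This is first-order expressible by Claim~\ref{claim:coordinates}, and it defines exactly the edges of $G$.
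\end{proof}

\subsection{Wrapping Up}

\begin{proof}[Proof of Theorem~\ref{thm:interpret}]
Take the template $M$ from Theorem~\ref{thm:structure}. By Lemma~\ref{lem:wide} or Lemma~\ref{lem:sensitive}, the class $\Age(M)\subseteq\CC$ efficiently interprets all graphs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
By Theorem~\ref{thm:interpret}, the map $(G,\psi)\mapsto(A_G,\psi^{\mathsf I})$ is a polynomial-time reduction from model checking on all graphs to model checking on $\CC$. The new sentence depends only on $\psi$, so the problem is $\AW$-hard on $\CC$.

If $\psi$ expresses the existence of a $k$-clique, then $\psi^{\mathsf I}$ has quantifier rank $k+O(1)$. An algorithm with running time $f(|\varphi|)\cdot n^{o(q)}$ on $\CC$ would thus solve $k$-clique in time $g(k)\cdot|V(G)|^{o(k)}$ for a computable function $g$. This contradicts the exponential time hypothesis~\cite{CHKX06}.
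\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:binary}]
If $\CC$ is monadically independent, then the reduction above shows that model checking on $\CC$ is not fixed-parameter tractable.

Suppose $\CC$ is monadically dependent. We encode each $A\in\CC$ as a graph. For each element $v$, create a vertex $v$ with two neighbors $v^+_R$ and $v^-_R$ for every binary symbol $R$. Join $u^+_R$ to $v^-_R$ whenever $R(u,v)$ holds. Give each vertex a number $\ell\ge2$ from a fixed finite range that records its role and the unary relations of its element, and attach $\ell$ leaves to it.

This encoding is a transduction, so the resulting graph class is monadically dependent. It is computable in polynomial time, and fixed first-order formulas recover $A$ from its graph. Model checking is fixed-parameter tractable on every monadically dependent graph class~\cite{DMT26}, and hence also on $\CC$.
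\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:theory}]
Let $\CC$ be hereditary and monadically independent, and take $\mathsf I$ from Theorem~\ref{thm:interpret}. Let $\theta$ be a sentence expressing that $\mathsf I$ is defined. A sentence $\psi$ holds in all finite graphs if and only if $\theta\to\psi^{\mathsf I}$ holds in all members of $\CC$. The first-order theory of finite graphs is undecidable by Trakhtenbrot's theorem (see~\cite{Lib04}), and hence so is the theory of $\CC$.
\end{proof}

\end{document}
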